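\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Hyperk\"ahler ambient metrics from a $1$-form]
{Hyperk\"ahler ambient metrics of twistor CR manifolds from a quaternionic $1$-form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\bo}{\boldsymbol{o}}
\newcommand{\G}{\widetilde{\mathcal{G}}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bJ}{\mathbb{J}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
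\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Marugame proved that the twistor CR manifold over the conformal infinity of an anti self-dual Poincar\'e-Einstein $4$-manifold has a neutral hyperk\"ahler ambient metric. We give a short, self-contained proof based on one explicit quaternion-valued $1$-form on the spinor bundle. Its exterior derivative is the triple of K\"ahler forms, and its real part gives the K\"ahler potential. Over the conformal infinity, one of its complex components is the tautological form that defines the twistor CR structure.
\end{abstract}
\maketitle

\section{Introduction}

The ambient metric of Fefferman and Graham \cite{FG} encodes a conformal structure in a homogeneous, asymptotically Ricci-flat metric in two more dimensions. In even dimensions the Ricci-flat equation is in general obstructed at a finite order. The same is true of the earlier CR version due to Fefferman \cite{F}. There one starts from a Levi non-degenerate real hypersurface $M$ in a complex manifold $Y$, and looks for a Ricci-flat K\"ahler metric on a holomorphic $\bC^*$-bundle over $Y$ whose potential is a homogeneous defining function of the preimage of $M$.

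Structures that arise from another geometry can have ambient metrics of reduced holonomy, as Graham and Willse \cite{GW} showed for generic $2$-plane fields in dimension five. A CR example was found by Marugame \cite{M1}. It concerns LeBrun's twistor CR manifold \cite{L2}, the $5$-manifold $M$ of complex null directions of a conformal $3$-manifold $(\Sigma,[h])$. If $(\Sigma,[h])$ is real analytic, it is the two-sided conformal infinity of an anti self-dual Poincar\'e-Einstein manifold $(X\setminus\Sigma,g_+)$ by \cite{L1}, and the ambient metric lives on a spinor bundle of $X$. Our purpose is to give a simpler proof of this result.

\begin{theorem}[{Marugame \cite[Theorem 1.2]{M1}}]\label{main}
Let $(\Sigma,[h])$ be the conformal infinity of a $4$-dimensional anti self-dual Poincar\'e-Einstein manifold $(X\setminus\Sigma,g_+)$. Fix a spin structure on the conformal manifold $X$, and let $\G=\bS'\setminus\{\bo\}$ be the complement of the zero section in the spinor bundle. Each defining function $r$ of $\Sigma\subset X$ determines complex structures $\bI_r$, $\bJ_r$, $\bK_r=\bI_r\bJ_r=-\bJ_r\bI_r$ and a metric $\wt g[r]$ on $\G$ with the following properties.
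\begin{enumerate}
\item The metric $\wt g[r]$ has neutral signature and is hyperk\"ahler for $\bI_r,\bJ_r,\bK_r$.
\item With respect to $\bI_r$, its K\"ahler form is $i\partial\ol\partial\wt r$, where $\wt r$ is a defining function of $\G|_\Sigma\subset\G$, homogeneous of degree $(1,1)$.
\item With respect to $\bI_r$, $\G$ is a holomorphic $\bC^*$-bundle over $\bP(\bS')$. The hypersurface $\bP(\bS')|_\Sigma$ is CR isomorphic to the twistor CR manifold $M$ of $(\Sigma,[h])$, and $\wt g[r]$ is an ambient metric for $M$.
\item If $\wh r=e^\Upsilon r$, the fiberwise multiplication by $e^\Upsilon$ is an isomorphism
\[
\delta_{e^\Upsilon}\colon(\G,\wt g[\wh r],\bI_{\wh r},\bJ_{\wh r},\bK_{\wh r})\longrightarrow(\G,\wt g[r],\bI_r,\bJ_r,\bK_r).
\]
\end{enumerate}
\end{theorem}

The statement in \cite{M1} also asks that $\Sigma$ be orientable and real analytic. Neither assumption is needed once $X$ is given; for analyticity this is already noted there.

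The proof in \cite{M1} has three stages. Over $X\setminus\Sigma$, it establishes in turn the integrability of two complex structures, the formula for the potential, and the parallelism of the second complex structure. It then extends these structures across $\Sigma$ by comparing horizontal lifts for conformally related metrics. Finally it identifies the CR structure, by differentiating a field of null directions in coordinates adapted to a special defining function for which $\Sigma$ is totally geodesic. The non-degeneracy of the metric over $\Sigma$ is deduced from this identification and the signature of the Levi form of $M$.

We work instead with a single $1$-form. Let $\theta$ be an $\bH$-valued orthonormal coframe for $r^2g_+$, let $q\in\bH$ be the corresponding fiber coordinate of $\bS'$, and write $dr=2\re(\theta\nu)$. The form is
\[
\tau=(r\nabla q+q\theta\nu)\,\ol q,
\]
and it is visibly smooth across $\Sigma$. It has three properties.
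\begin{itemize}
\item $d\tau$ is the triple of K\"ahler forms of an explicit neutral metric. These forms are therefore closed, which gives (1).
\item $2\re\tau=d(r|q|^2)$, which gives (2).
\item Over $\Sigma$ the term $r\nabla q$ drops out, and the $j$- and $k$-components of $\tau$ make up the tautological $1$-form on the bundle of null covectors. LeBrun's CR structure is by definition the kernel of the derivative of that form. This gives (3), for any $r$ and with no derivative left to compute.
\end{itemize}
One transformation law (Lemma \ref{dilation}) serves both to compute $d\tau$ and to prove (4).

Several ingredients come from earlier work. Over $X\setminus\Sigma$ the metric is, up to sign and a dilation, that of Swann \cite{Sw}. The identity \eqref{swann} and its use together with Hitchin's criterion \cite[Lemma 6.8]{H} follow Swann's method; see also \cite{CP} for dimension four. We prove both below. The passage across $\Sigma$ by the dilation $\delta_{|r|}$, the potential $r|q|^2$, and the extension of the holomorphic component of $\tau$ are due to Marugame \cite{M1}. The link between the tautological form and the contact form of the twistor space goes back to LeBrun \cite{L1,L2} (see also \cite[\S1]{Bi}), and null covectors are described by frames in \cite{M2}. What we add is the closed formula \eqref{metric} for the metric across $\Sigma$ and the derivation of the whole theorem from $\tau$.

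We do not assume Swann's theorem, the integrability theorem of \cite{AHS}, or any result of \cite{M1}. Apart from basic complex and K\"ahler geometry, including the Newlander--Nirenberg theorem, we use only the decomposition of the curvature tensor and the conformal transformation law of the scalar curvature.

\medskip

In \S\ref{calculus} we set up the spinor bundle in quaternionic notation and prove two identities. The metric and its potential are treated in \S\ref{hk}. In \S\ref{ambient} we identify the CR structure and finish the proof of Theorem \ref{main}. The flat model is worked out in \S\ref{flat} as an illustration.

\bigskip

{\it Notation}: We regard $\bC=\bR+\bR i$ as a subfield of $\bH=\bC\oplus\bC j$ and put $\langle x,y\rangle=\re(x\ol y)$. For $\bH$-valued $1$-forms and real vectors $V,W$,
\[
(\varphi\wedge\psi)(V,W):=\varphi(V)\psi(W)-\varphi(W)\psi(V).
\]
The symmetric tensor with quadratic form $V\mapsto\langle\varphi(V),\psi(V)\rangle$ is written $\langle\varphi,\psi\rangle$, and $|\varphi|^2:=\langle\varphi,\varphi\rangle$. Tensors with values in $\bR$ or $\bC$ are extended complex multilinearly to complex vectors.

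\section{The quaternionic spinor calculus}\label{calculus}

\subsection{Riemannian spinor bundles}\label{riem}
Let $(X,g)$ be an oriented Riemannian $4$-manifold with a spin structure. The bundles $TX$ and $\bS'$ are associated with the representations
\[
y\longmapsto ayb^{-1},\qquad q\longmapsto qa^{-1}
\]
of $\mathrm{Spin}(4)=\mathrm{Sp}(1)\times\mathrm{Sp}(1)\ni(a,b)$ on $\bH$. Left multiplication makes $\bS'$ a quaternionic line bundle, and in particular a complex vector bundle of rank two. A local spin frame gives a fiber coordinate $q$ on $\bS'$ and an oriented orthonormal coframe $\theta=\theta^0+\theta^1i+\theta^2j+\theta^3k$. In this frame the Levi-Civita connection is $\nabla y=dy+Ay-yB$, where $A,B$ are the unique $\im\bH$-valued $1$-forms such that
\begin{equation}\label{structure}
d\theta+A\wedge\theta+\theta\wedge B=0.
\end{equation}

On $\G=\bS'\setminus\{\bo\}$ we put
\[
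\alpha:=q\theta,\qquad \beta:=\nabla q=dq-qA.
\]
The pair $(\alpha,\beta)$ identifies each tangent space of $\G$ with $\bH^2$. A change of spin frame acts by
\begin{equation}\label{gauge}
(\theta,\,q,\,\alpha,\,\beta)\longmapsto(a\theta b^{-1},\,qa^{-1},\,\alpha b^{-1},\,\beta a^{-1}).
\end{equation}
Hence left multiplication by $i,j,k$ on $\bH^2$ defines global almost complex structures $\bI,\bJ,\bK$ on $\G$ with $\bK=\bI\bJ=-\bJ\bI$.

We call an $\bH$-valued $1$-form $\varphi$ on $\G$ {\it $\bH$-linear} if $\varphi\circ\bI=i\varphi$ and $\varphi\circ\bJ=j\varphi$. These are the combinations of $\alpha$ and $\beta$ with $\bH$-valued coefficients on the right.

\subsection{The curvature identity}
The anti self-duality enters the proof only through the following lemma.

\begin{lem}[cf.\ \cite{Sw}]\label{curvature}
Suppose that $g$ is Einstein with scalar curvature $48\kappa$, and that $W^+=0$. Then
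\begin{equation}\label{swann}
d(\beta\ol q)=-\beta\wedge\ol\beta-\kappa\,\alpha\wedge\ol\alpha.
\end{equation}
\end{lem}
\begin{proof}
In $\mathfrak{so}(4)=\Lambda^+\oplus\Lambda^-$, the two summands act on $\bH$ by left and by right multiplication by $\im\bH$, respectively. So the $\Lambda^+$-valued part of the curvature is $F:=dA+A\wedge A$. By the hypotheses and the decomposition of the curvature tensor \cite[Chapter 1, \S\S G, H]{Be}, the curvature is the sum of $W^-$, which takes values in $\Lambda^-$, and the tensor of constant sectional curvature $4\kappa$. On vectors $v,w\in\bH$, the latter is the endomorphism
\[
y\longmapsto 4\kappa\bigl(\langle w,y\rangle v-\langle v,y\rangle w\bigr)
=\kappa(v\ol w-w\ol v)y+\kappa y(\ol wv-\ol vw).
\]
(For the equality, skew-symmetrize $v\ol wy+y\ol wv=4\langle w,y\rangle v-v\ol yw-w\ol yv$ in $v,w$.) Therefore $F=\kappa\,\theta\wedge\ol\theta$. Since $d\beta=-\beta\wedge A-qF$ and $d\ol q=\ol\beta-A\ol q$, we get
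\[
d(\beta\ol q)=(d\beta)\ol q-\beta\wedge d\ol q=-\beta\wedge\ol\beta-qF\ol q,
\]
which is \eqref{swann}.
\end{proof}

\subsection{Conformal spinor bundles}
Let $g=s^2g_0$ with $s$ a positive function, and mark the objects belonging to $g_0$ by the subscript $0$. The spinor bundles of the two metrics are identified so that, in corresponding spin frames,
\[
\theta=s\,\theta_0,\qquad q=s^{1/2}q_0.
\]
This defines the conformal spinor bundle $\bS'$, with the same weight as in \cite{M1}. Let $\delta_s\colon\G\to\G$ be the dilation $\pi\mapsto s\pi$. For a real function $f$ on $X$, define an $\bH$-valued function $\nu_f$ by
\[
df=2\re(\theta\nu_f),\qquad\text{so that}\quad |df|_g^2=4|\nu_f|^2.
\]

\begin{lem}\label{dilation}
We have
\[
\delta_s^*q_0=s^{1/2}q,\qquad
\delta_s^*\alpha_0=s^{-1/2}\alpha,\qquad
\delta_s^*\beta_0=s^{-1/2}(s\beta+\alpha\nu_s).
\]
In particular, $\delta_s$ carries $(\bI,\bJ,\bK)$ to $(\bI_0,\bJ_0,\bK_0)$.
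\end{lem}
\begin{proof}
The first two formulas follow from $\delta_s^*q_0=sq_0$. Both $\theta\nu_s$ and $\nu_s\theta$ have real part $\frac12ds$, so the identity $(\theta\nu_s)\wedge\theta=\theta\wedge(\nu_s\theta)$ reads
\[
ds\wedge\theta=-\im(\theta\nu_s)\wedge\theta+\theta\wedge\im(\nu_s\theta).
\]
Hence $\theta_0=s^{-1}\theta$ satisfies \eqref{structure} with $A_0=A-s^{-1}\im(\theta\nu_s)$ and $B_0=B+s^{-1}\im(\nu_s\theta)$. It follows that
\[
\delta_s^*\beta_0=d(s^{1/2}q)-s^{1/2}qA_0
=s^{1/2}\beta+s^{-1/2}q\bigl(\tfrac12ds+\im(\theta\nu_s)\bigr),
\]
and the last bracket equals $\theta\nu_s$. The final assertion holds because $\delta_s^*\alpha_0$ and $\delta_s^*\beta_0$ are $\bH$-linear for $(\bI,\bJ,\bK)$.
\end{proof}

\section{The hyperk\"ahler metric on $\bS'\setminus\{\bo\}$}\label{hk}

\subsection{Hitchin's criterion}
Let $\wt g$ be a symmetric $2$-tensor on $\G$ invariant under $\bI,\bJ,\bK$. We set $\omega_\bI:=\wt g(\bI\,\cdot,\cdot)$, define $\omega_\bJ,\omega_\bK$ likewise, and put $\Omega:=\omega_\bJ+i\omega_\bK$. The {\it total K\"ahler form} of $\wt g$ is
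\[
\omega_\bI\,i+\omega_\bJ\,j+\omega_\bK\,k=i\omega_\bI+\Omega j.
\]
If $\varphi$ is $\bH$-linear, then $|\varphi|^2$ is invariant, and
\begin{equation}\label{total}
\text{the total K\"ahler form of }\,2|\varphi|^2\,\text{ is }-\varphi\wedge\ol\varphi.
\end{equation}
This is the identity $\re(ix)i+\re(jx)j+\re(kx)k=-\im x$ for $x=2\varphi(V)\ol{\varphi(W)}$.

\begin{lem}[{cf.\ \cite[Lemma 6.8]{H}}]\label{hitchin}
If $\wt g$ is non-degenerate, the kernel of $\Omega$ in $\bC T\G$ is the $(0,1)$-bundle $T^{0,1}\G$ of $\bI$. If moreover the total K\"ahler form is closed, then $\bI,\bJ,\bK$ are integrable and $\wt g$ is hyperk\"ahler and Ricci-flat.
\end{lem}
\begin{proof}
We have $\Omega(V,\cdot)=\wt g(\bJ(V-i\bI V),\cdot)$, which vanishes exactly when $\bI V=-iV$. The kernel of a closed form is involutive, so $d\Omega=0$ implies that $\bI$ is integrable. As $d\omega_\bI=0$, the metric is K\"ahler for $\bI$, and $\bI$ is parallel. Cyclic permutation gives the same for $\bJ$ and $\bK$. Finally, $\Omega\wedge\Omega$ is a parallel, nowhere vanishing $(4,0)$-form, so the Ricci form is zero.
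\end{proof}

\subsection{The metric $\wt g[r]$}
From now on we are in the setting of Theorem \ref{main}. Thus $\Sigma=\{r=0\}$ with $dr\ne0$ along $\Sigma$, and $g_+$ is an Einstein metric on $X\setminus\Sigma$ with $W^+=0$ and constant scalar curvature $48\kappa<0$. The tensor
\[
g:=r^2g_+
\]
extends to a smooth Riemannian metric on $X$, and $g|_{T\Sigma}\in[h]$. The symbols $\theta,q,\alpha,\beta$ refer to $g$, and $\bI_r,\bJ_r,\bK_r$ are the almost complex structures that \S\ref{riem} attaches to $g$. We write $\nu:=\nu_r$, which is non-zero along $\Sigma$.

Let $R_g$ be the scalar curvature of $g$ and $\Delta=\operatorname{tr}_g\nabla^2$. The transformation law of the scalar curvature \cite[Theorem 1.159]{Be} gives $48\kappa=r^2R_g+6r\Delta r-12|dr|_g^2$, that is,
\begin{equation}\label{mu}
|\nu|^2+\kappa=r\mu,\qquad\text{where}\quad \mu:=\tfrac1{48}(rR_g+6\Delta r)\in C^\infty(X).
\end{equation}
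We define
\begin{equation}\label{metric}
\wt g[r]:=2\bigl(r|\beta|^2+2\langle\alpha\nu,\beta\rangle+\mu|\alpha|^2\bigr)
\end{equation}
and
\[
\gamma:=r\beta+\alpha\nu,\qquad \tau:=\gamma\,\ol q,\qquad \wt r:=r|q|^2.
\]
Under \eqref{gauge} we have $\nu\mapsto b\nu a^{-1}$, so $\alpha\nu$ transforms like $\beta$ and $q$. Hence $\wt g[r]$, $\tau$ and $\wt r$ are smooth and globally defined on $\G$. The tensor $\wt g[r]$ is invariant under $\bI_r,\bJ_r,\bK_r$, since $\alpha$, $\alpha\nu$ and $\beta$ are $\bH$-linear.

\begin{theorem}\label{hyperkahler}
The tensor $\wt g[r]$ is a metric of neutral signature on $\G$ with total K\"ahler form $d\tau$. In particular, it is hyperk\"ahler and Ricci-flat.
\end{theorem}
\begin{proof}
Where $r\neq0$, the pair $(\alpha,\gamma)$ is a coframe, and \eqref{mu} gives
\begin{equation}\label{square}
\wt g[r]=\frac2r\bigl(|\gamma|^2+\kappa|\alpha|^2\bigr).
\end{equation}
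Where $r=0$, the pair $(\alpha,\,2\beta\ol\nu+\mu\alpha)$ is a coframe, and $\wt g[r]=2\langle\alpha,\,2\beta\ol\nu+\mu\alpha\rangle$. In both cases the signature is $(4,4)$.

Over $X\setminus\Sigma$, apply Lemma \ref{dilation} with $g_0=g_+$ and $s=|r|=\epsilon r$, where $\epsilon=\pm1$ is locally constant. It shows that $\delta_s$ pulls $(q_0,\alpha_0,\beta_0)$ back to $(s^{1/2}q,\,s^{-1/2}\alpha,\,\epsilon s^{-1/2}\gamma)$. So the identity \eqref{swann} for $g_+$, pulled back and multiplied by $\epsilon$, becomes
\[
d\tau=-\frac1r\bigl(\gamma\wedge\ol\gamma+\kappa\,\alpha\wedge\ol\alpha\bigr).
\]
By \eqref{total} and \eqref{square}, $d\tau$ is the total K\"ahler form of $\wt g[r]$ where $r\ne0$, and hence everywhere by continuity. Now apply Lemma \ref{hitchin}.
\end{proof}

\subsection{The K\"ahler potential}
Write $\tau=\tau_1+\tau_2j$ with complex $1$-forms $\tau_1,\tau_2$. From here on, types and the operators $\partial,\ol\partial$ refer to $\bI_r$.

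\begin{prop}\label{potential}
For the metric $\wt g[r]$, we have $\omega_{\bI_r}=i\partial\ol\partial\wt r$ and $\Omega=d\tau_2$.
\end{prop}
\begin{proof}
Since $\tau$ is $\bH$-linear, $\tau_1$ has type $(1,0)$. Since $A$ is imaginary,
\[
\tau_1+\ol{\tau_1}=2\re\tau=2r\re(\beta\ol q)+2\re(q\theta\nu\ol q)=r\,d|q|^2+|q|^2dr=d\wt r.
\]
Thus $\tau_1=\partial\wt r$, and Theorem \ref{hyperkahler} gives $i\omega_{\bI_r}+\Omega j=-\partial\ol\partial\wt r+(d\tau_2)j$.
\end{proof}

\section{The hyperk\"ahler ambient metric}\label{ambient}

\subsection{Twistor CR manifolds and ambient metrics}
We recall the two definitions that occur in Theorem \ref{main}\,(3). Let
\[
\wh M:=\{\zeta\in\bC T^*\Sigma\mid \zeta\ne0,\ h(\zeta,\zeta)=0\},\qquad M:=\wh M/\bC^*,
\]
and let $\vartheta=\sum_l\zeta_l\,dx^l$ be the tautological complex $1$-form on $\wh M$. The {\it twistor CR manifold} \cite{L2} is $M$ with the CR structure whose $(0,1)$-bundle $T^{0,1}M$ is the projection of $\Ker d\vartheta\subset\bC T\wh M$.

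Suppose that $M$ is CR embedded as a hypersurface in a complex $3$-manifold $Y$. On a holomorphic principal $\bC^*$-bundle over $Y$, let $\rho$ be a defining function of the preimage of $M$ that is homogeneous of degree $(1,1)$, meaning $\rho(\lambda\pi)=|\lambda|^2\rho(\pi)$ for $\lambda\in\bC^*$. A K\"ahler metric with K\"ahler form $i\partial\ol\partial\rho$ is an {\it ambient metric} for $M$ if its Ricci form is $\partial\ol\partial\,O(\rho^4)$; see \cite{F} and \cite[\S5]{M1}. This holds in particular if the metric is Ricci-flat.

\subsection{The embedding into $\bP(\bS')$}\label{embedding}
The action of $\bC^*$ on $(\G,\bI_r)$ is holomorphic. Indeed, multiplication by a fixed $\lambda\in\bC^*$ pulls $(\alpha,\beta)$ back to $(\lambda\alpha,\lambda\beta)$, and $\lambda$ commutes with $i$; and an orbit map $\lambda\mapsto\lambda\pi$ pulls $(\alpha,\beta)$ back to $(0,d\lambda\,q(\pi))$. The action is also free and proper. Hence $\bP(\bS')$ is a complex $3$-manifold and $\G\to\bP(\bS')$ is a holomorphic principal $\bC^*$-bundle.

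Put $N:=\G|_\Sigma$. Since $N$ is the preimage of $\bP(\bS')|_\Sigma$ under a holomorphic submersion, the $(0,1)$-bundle of the real hypersurface $\bP(\bS')|_\Sigma$ is the projection of
\[
T^{0,1}N:=T^{0,1}\G\cap\bC TN.
\]

\begin{theorem}\label{CR}
There is a double covering $\wt f\colon N\to\wh M$ over $\Sigma$ such that
\[
\wt f(\lambda\pi)=\lambda^2\wt f(\pi)\quad(\lambda\in\bC^*),\qquad \wt f^*\vartheta=\tau_2|_{TN}.
\]
It descends to a CR isomorphism $f\colon\bP(\bS')|_\Sigma\to M$.
\end{theorem}
\begin{proof}
Let $\pi\in N$ lie over $x\in\Sigma$. As $r(x)=0$, the value of $\tau$ at $\pi$ is the pullback of the covector $q\theta\nu\ol q$ at $x$. As $2\re(\theta\nu)=dr$, the map $\theta\nu$ restricts to a conformal isomorphism $T_x\Sigma\to\im\bH$. We use it to orient $\Sigma$; by \eqref{gauge} the orientation does not depend on the spin frame. Write
\[
q\theta\nu\ol q\,|_{T_x\Sigma}=\eta_1i+\eta_2j+\eta_3k=\eta_1i+\zeta j,\qquad \zeta:=\eta_2+i\eta_3,
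\]
and set $\wt f(\pi):=\zeta$.

The maps $y\mapsto qy\ol q$ on $\im\bH$ identify $(\bH\setminus\{0\})/\{\pm1\}$ with $\bR_+\times\mathrm{SO}(3)$. So $\pi\mapsto(\eta_1,\eta_2,\eta_3)$ is a diffeomorphism from $N/\{\pm1\}$ onto the bundle of oriented conformal coframes of $\Sigma$. A covector $\eta_2+i\eta_3$ lies in $\wh M$ exactly when $\eta_2,\eta_3$ are orthogonal and of equal non-zero length. Such a pair has a unique completion to an oriented conformal coframe, depending smoothly on the pair. Hence $\wt f$ induces a diffeomorphism $N/\{\pm1\}\to\wh M$. The equivariance follows from
\[
\lambda(\eta_1i+\zeta j)\ol\lambda=|\lambda|^2\eta_1i+\lambda^2\zeta j,
\]
and shows that $\wt f$ descends to a diffeomorphism $f$. The equation $\wt f^*\vartheta=\tau_2|_{TN}$ holds because both sides, at $\pi$, are the pullback of $\zeta$.

By Proposition \ref{potential}, $\wt f^*d\vartheta=\Omega|_{TN}$. So $f$ is a CR isomorphism provided that
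\[
\Ker(\Omega|_{TN})=T^{0,1}N.
\]
The inclusion $\supset$ is clear from $\Ker\Omega=T^{0,1}\G$ (Lemma \ref{hitchin}). Conversely, let $V\in\Ker(\Omega|_{TN})$. Then $\Omega(V,\cdot)$ vanishes on both $\bC TN$ and $T^{0,1}\G$. These two subspaces span $\bC T\G$, because a hyperplane that is invariant under conjugation cannot contain $T^{0,1}\G$. Hence $V\in\Ker\Omega=T^{0,1}\G$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Part (1) is Theorem \ref{hyperkahler}. The function $\wt r=r|q|^2$ is a defining function of $\G|_\Sigma$ and is homogeneous of degree $(1,1)$, so (2) is Proposition \ref{potential}. Part (3) follows from (2), the Ricci-flatness of $\wt g[r]$, and \S\ref{embedding}.

For (4), apply Lemma \ref{dilation} with $s=e^\Upsilon$ to the metrics $\wh r^{\,2}g_+=s^2g$ and $g$. It shows that $\delta_s$ carries $(\bI_{\wh r},\bJ_{\wh r},\bK_{\wh r})$ to $(\bI_r,\bJ_r,\bK_r)$. With $\wh q$ the fiber coordinate for $\wh r^{\,2}g_+$, it also gives
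\[
\delta_s^*(r|q|^2)=rs|\wh q|^2=\wh r\,|\wh q|^2.
\]
Thus $\delta_s$ is a biholomorphism that matches the K\"ahler potentials, so $\delta_s^*\wt g[r]=\wt g[\wh r]$. \qed

\begin{rem}
The structures obtained here are those of \cite{M1}. To compare notation, put $q=\pi^{1'}+\pi^{0'}j$. Then multiplication by $j$ is the map $\sigma$ of \cite{M1}, and $\alpha,\beta$ correspond, up to constant factors, to $\pi_{A'}\theta^{AA'}$ and $\delta\pi^{A'}$. Hence the complex structures agree, and $\bP(\bS')$ is the twistor space of \cite{AHS}. The potentials are the same, so the metrics agree as well.
\end{rem}

\section{The flat case}\label{flat}
Take $X=\bH$ with the coordinate $x$, and let $g=|dx|^2$ and $r=\frac12(1-|x|^2)$. Then $g_+$ is hyperbolic and $\Sigma$ is the round $3$-sphere. We have
\[
\alpha=q\,dx,\qquad\beta=dq,\qquad\nu=-\tfrac12\ol x,\qquad\kappa=-\tfrac14,\qquad\mu=-\tfrac12.
\]
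Put $p:=qx$. Since $dp=\beta x+\alpha$ and $dq$ are $\bH$-linear, the coordinates $(p,q)$ identify $\G$ with $\bH\times(\bH\setminus\{0\})$, on which $\bI_r,\bJ_r,\bK_r$ act by left multiplication. The definitions of \S\ref{hk} become
\[
\wt g[r]=|dq|^2-|dp|^2,\qquad
\tau=\tfrac12(dq\,\ol q-dp\,\ol p),\qquad
\wt r=\tfrac12(|q|^2-|p|^2).
\]
We recover the flat neutral metric of $\bC^4$ as the ambient metric of the hyperquadric $\{|p|=|q|\}\subset\bC\bP^3$.

\begin{thebibliography}{AHS}

\bibitem[AHS]{AHS} M. F. Atiyah, N. J. Hitchin and I. M. Singer, {\it Self-duality in four-dimensional Riemannian geometry}, Proc. Roy. Soc. London Ser. A {\bf 362} (1978), 425--461.

\bibitem[Be]{Be} A. L. Besse, {\it Einstein manifolds}, Springer-Verlag, Berlin, 1987.

\bibitem[Bi]{Bi} O. Biquard, {\it M\'etriques autoduales sur la boule}, Invent. Math. {\bf 148} (2002), 545--607.

\bibitem[CP]{CP} D. M. J. Calderbank and H. Pedersen, {\it Selfdual Einstein metrics with torus symmetry}, J. Differential Geom. {\bf 60} (2002), 485--521.

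\bibitem[F]{F} C. Fefferman, {\it Monge--Amp\`ere equations, the Bergman kernel, and geometry of pseudoconvex domains}, Ann. of Math. (2) {\bf 103} (1976), 395--416.

\bibitem[FG]{FG} C. Fefferman and C. R. Graham, {\it The ambient metric}, Ann. of Math. Studies {\bf 178}, Princeton University Press, 2012.

\bibitem[GW]{GW} C. R. Graham and T. Willse, {\it Parallel tractor extension and ambient metrics of holonomy split $G_2$}, J. Differential Geom. {\bf 92} (2012), 463--505.

\bibitem[H]{H} N. J. Hitchin, {\it The self-duality equations on a Riemann surface}, Proc. London Math. Soc. (3) {\bf 55} (1987), 59--126.

\bibitem[L1]{L1} C. R. LeBrun, {\it $\mathcal{H}$-space with a cosmological constant}, Proc. Roy. Soc. London Ser. A {\bf 380} (1982), 171--185.

\bibitem[L2]{L2} C. R. LeBrun, {\it Twistor CR manifolds and three-dimensional conformal geometry}, Trans. Amer. Math. Soc. {\bf 284} (1984), 601--616.

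\bibitem[M1]{M1} T. Marugame, {\it Hyperk\"ahler ambient metrics associated with twistor CR manifolds}, arXiv:2309.02778.

\bibitem[M2]{M2} T. Marugame, {\it The Fefferman metric for twistor CR manifolds and conformal geodesics in dimension three}, SIGMA {\bf 21} (2025), Paper No. 090.

\bibitem[Sw]{Sw} A. Swann, {\it HyperK\"ahler and quaternionic K\"ahler geometry}, Math. Ann. {\bf 289} (1991), 421--450.

\end{thebibliography}

\end{document}
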